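\documentclass[journal, onecolumn]{IEEEtran}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\G}{\mathsf{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\begin{document}

\title{A Polynomial Converse for Non-Linear Index Coding\\ with Bounded Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a polynomial lower bound for non-linear index codes on pseudorandom side information graphs. The bound applies when each receiver keeps only a digest of its side information, $c$ messages long. The encoder, the digests and the decoders are arbitrary functions, and the messages may have any length. Linear codes have $c=1$. For each fixed $c$ we construct $n$-vertex graphs in which any two disjoint sets of $O(\log^2 n)$ vertices are joined by an edge, and whose optimal broadcast rate is $\sqrt n$ up to a factor arbitrarily close to one. On the same graphs the Shannon bound is $O(\log^2 n)$, and all information inequalities in any fixed number of variables together give only a polylogarithmic bound. We also obtain a polynomial converse for random graphs with $k$-wise independent edges. Unlimited storage and fully independent edges remain open.
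\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{n} index coding \cite{BK,BBJK}, a sender holds $n$ messages and broadcasts to $n$ receivers. Each receiver wants one message and already knows some of the others, as recorded by a directed graph. The broadcast rate $\beta$ is the shortest possible length of the broadcast, measured in message lengths.

Tahmasbi, Shahrasbi and Gohari \cite{TSG} asked which side information is really needed, with a view to reducing the storage of the receivers. Their study of critical graphs was continued in \cite{AK}. They also proposed computing the capacity of a random side information graph. For scalar linear codes the answer at constant edge probability is $\Theta(n/\log n)$ \cite{GRW,ABGMM}. Non-linear codes, however, can beat linear ones by polynomial factors \cite{LS,BKL}. The difficulty is to prove a converse that survives non-linearity on a graph with no large acyclic set and no other visible bottleneck.

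\subsection{Connections with Information Inequalities}
The general converses for index coding come from entropy. The acyclic set bound used in \cite{TSG} is a special case of the Shannon bound, which is the linear program formed by all Shannon inequalities \cite{BKL}. Sun and Jafar \cite{SJ} and Baber et al.\ \cite{BCDRV} showed that non-Shannon inequalities can improve on it by a constant factor. Lexicographic products \cite{BKL} amplify such gaps, but along the powers of a fixed graph the rate stays below a fixed power of the Shannon bound. For undirected multiple-unicast networks, Cao \cite{Cao} recently gave an unbounded gap between a Shannon relaxation and affine codes.

\subsection{Our contribution}
We consider receivers that cannot keep all of their side information. Before the broadcast, each receiver reduces it to a digest as long as $c$ messages. Nothing else about the code is restricted. We write $\beta_c$ for the best rate of such codes.

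Our main result (Theorem \ref{thm:main}) gives, for every fixed $c\ge1$ and $\varepsilon>0$, pseudorandom graphs with
\[
(1-\varepsilon)\sqrt n\le\beta_c\le\sqrt n
\qquad\text{and}\qquad
\text{Shannon bound}=O(\log^2 n).
\]
The storage may also grow as $c=o(\log n/\log\log n)$, in which case the Shannon bound is $n^{o(1)}$. We know of no earlier polynomial converse on such graphs that allows arbitrary encoders, digests and decoders.

The lower bound comes from running one code on many overlapping inputs (Theorem \ref{thm:converse}). We show that adding information inequalities in a bounded number of variables to the Shannon bound cannot approach it (Theorem \ref{thm:barrier}). The same converse gives a polynomial bound for a random graph with $k$-wise independent edges of probability $1/2$ (Theorem \ref{thm:kwise}).

These results fall short of the random graph problem of \cite{TSG} in two ways. The storage is limited, and the edges are not fully independent.

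Several ideas are borrowed. Letting one stored digest serve several broadcasts is the idea of the cut-set bound in coded caching \cite{MN}. The square-root accounting resembles lower bounds for simultaneous messages \cite{BGKL}. For linear codes, Theorem \ref{thm:converse} is essentially the product inequality for a graph and its complement used in \cite{LS}. The use of a very concave function of cardinality to satisfy all short inequalities comes from secret sharing \cite{Csirmaz,BO,MPY}.

Section \ref{sec:def} contains the definitions and Section \ref{sec:results} the results. Section \ref{sec:future} lists what remains open. The proofs are in Section \ref{sec:proofs}, and they use two lemmas from the Appendix.

\section{Definitions and Notations}\label{sec:def}
Let $\G=(\V,\E)$ be a directed graph on $n$ vertices, where $(i,j)\in\E$ means that receiver $i$ knows $W_j$. Put
\[
N(i)=\{j:(i,j)\in\E\},\qquad F_i=\V\setminus(N(i)\cup\{i\}).
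\]
Thus $F_i$ is the set of messages that interfere at receiver $i$. A graph is \emph{bidirectional} if the reverse of each edge is also an edge.

\begin{definition}{\bf Index Codes with Storage $c$}\\
An index code with storage $c$ over a finite alphabet $\W$, $|\W|\ge2$, consists of
\begin{enumerate}
\item an encoder $f:\W^n\to\mathcal K$;
\item for each $i$, a digest function $\sigma_i$ on $\W^{N(i)}$ taking at most $|\W|^c$ values;
\item for each $i$, a decoder that recovers $W_i$ from $K=f(W)$ and $\sigma_i(W_{N(i)})$, for every $W\in\W^n$.
\end{enumerate}
Its rate is $\log|\mathcal K|/\log|\W|$. The infimum of the rate over all alphabets and all codes with storage $c$ is $\beta_c(\G)$. The usual broadcast rate is $\beta(\G)=\beta_n(\G)$, the reciprocal of the maximum symmetric rate of \cite{TSG}.
\end{definition}

\begin{example}
A linear decoder, over any field and with any block length, has the form $W_i=A_iK+A_i'W_{N(i)}$. It needs only the digest $A_i'W_{N(i)}$, so every linear code has storage $1$. So does every code over a group in which $W_i$ is an arbitrary function of $K$ minus an arbitrary function of $W_{N(i)}$. Running linear codes over different fields on different parts of a graph, as in \cite{LS}, needs storage at most $2$ once a message is longer than a field symbol.
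\end{example}

\begin{definition}{\bf Spread Graphs}\\
The graph $\G$ is \emph{$s$-spread} if there are no sets $R,S\subseteq\V$ of size $s$ with $S\subseteq F_i$ for all $i\in R$. In other words, for any two disjoint sets of $s$ vertices there is an edge from the first to the second.
\end{definition}

By a union bound, the random graph with independent edges of probability $1/2$ is $\lceil3\log_2n\rceil$-spread with high probability.

\begin{definition}{\bf The Shannon Bound and the $k$-Variable Bound}\\
A real function $h$ on the subsets of $\V\cup\{K\}$ is \emph{feasible} if
\[
h(S)=|S|\quad(S\subseteq\V),\qquad h(\V\cup\{K\})=n,\qquad
h(N(i)\cup\{i,K\})=h(N(i)\cup\{K\})\quad(i\in\V).
\]
The \emph{Shannon bound} $b(\G)$ is the minimum of $h(\{K\})$ over feasible functions that are monotone and submodular. The \emph{$k$-variable bound} $b_k(\G)$ is the infimum of $h(\{K\})$ over feasible functions with the following property: for all $A_1,\dots,A_k\subseteq\V\cup\{K\}$, the vector
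\begin{equation}\label{eq:vector}
\Big(h\big(\textstyle\bigcup_{l\in I}A_l\big)\Big)_{I\subseteq\{1,\dots,k\}}
\end{equation}
satisfies every valid linear information inequality in $k$ variables.
\end{definition}

The normalized entropies of a code with uniform messages are feasible, and submodularity is an inequality in three variables. Hence $b\le b_k\le\beta\le\beta_c$ for $k\ge3$.

\begin{definition}{\bf Block Systems}\\
A \emph{block system of order $u$} for $\G$ consists of a finite set $\Omega$ and, for each vertex $i$, a block $B_i\subseteq\Omega$ and a labelling $\lambda_i:\Omega\to\{0,\dots,u-1\}$, such that
\begin{enumerate}
\item $\lambda_i$ takes all $u$ values on $B_i$;
\item $\lambda_j$ is constant on $B_i$ whenever $(i,j)\in\E$.
\end{enumerate}
\end{definition}

\section{Main Results}\label{sec:results}

\begin{theorem}{\bf A Converse from Overlapping Inputs}\label{thm:converse}\\
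If $\G$ has a block system of order $u$ on $\Omega$, then for every $c$,
\[
\beta_c(\G)\ge\frac{(u-c)\,n}{|\Omega|}.
\]
The bound also holds for codes whose error probability tends to zero.
\end{theorem}

\begin{remark}
For $u=2$, the differences of the labels across the blocks form a matrix of rank at most $|\Omega|$ that fits the complement of $\G$. For linear codes over a field, any such matrix over that field gives the bound $n/|\Omega|$. The examples of \cite{LS} show that this principle fails once the code may leave the field. Theorem \ref{thm:converse} identifies a class of matrices for which it holds against all codes with storage $1$.
\end{remark}

The next theorem shows that the usual converses are very weak on spread graphs.

\begin{theorem}{\bf Information Inequalities on Spread Graphs}\label{thm:barrier}\\
Let $\G$ be $s$-spread.

\textbf{a)} $b(\G)\le3s$.

\textbf{b)} For every $k$, we have $b_k(\G)\le2^ms^{m+1}$, where $m=2^{k+2^k}$. This remains true if we also impose all linear rank inequalities in $k$ variables, in any characteristic.
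\end{theorem}

Our main theorem provides spread graphs on which Theorem \ref{thm:converse} is nearly tight.

\begin{theorem}{\bf The Rate of a Pseudorandom Family}\label{thm:main}\\
Let $u\ge2$, let $q\ge u$ be a prime, and let $n=q^2$. There is a bidirectional graph $\G$ on $n$ vertices such that:

\textbf{a)} For every $c\ge1$,
\[
\Big(1-\frac cu\Big)\sqrt n\le\beta_c(\G)\le\sqrt n .
\]
The upper bound is attained by a cover with $\sqrt n$ disjoint cliques of size $\sqrt n$.

\textbf{b)} $\G$ is $s$-spread for some $s\le625\,u^{4u+5}\ln^2n$. Consequently, for fixed $u$ and $k$,
\[
b(\G)=O(\log^2n),\qquad b_k(\G)\le(\log n)^{O(1)}.
\]
\end{theorem}

Given $c=o(\log n/\log\log n)$, we may choose $u$ with $c=o(u)$ and $u\log u=o(\log n)$. Then $\beta_c(\G)=(1-o(1))\sqrt n$, while $b_k(\G)=n^{o(1)}$ for every fixed $k$.

\begin{remark}
The graph $\G$ is bidirectional, so each of its edges is critical for the capacity region \cite[Thm.~4]{TSG}. For fixed $u$, the construction gives $\Theta(n^2)$ edges in expectation. The cliques in part (a) have fewer than $n^{3/2}$ edges, and they form the sparsest graph that supports the symmetric rate $1/\sqrt n$ \cite[Thm.~1]{TSG}. So with storage $c$, all other edges can be deleted at once at the cost of a factor $1-c/u$ in the symmetric rate.
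\end{remark}

\begin{remark}
The bounds $b$ and $b_k$ do not use the storage limit, so Theorem \ref{thm:main} does not by itself separate them from $\beta$. It does force an alternative. Take $u=2c$ for a fixed integer $c$. Either $\beta(\G)\ge n^{1/4}$, and the true rate is polynomial although every $b_k$ is polylogarithmic. Or some code with more storage beats all codes with storage $c$ by a factor $n^{1/4}/2$. For linear codes there is no such alternative: they need rate $\Theta(\sqrt n)$ over every field, while linear rank inequalities in boundedly many variables certify only a polylogarithmic rate.
\end{remark}

\subsection{Random Graphs with Limited Independence}
A polynomial converse also holds in a model that agrees with the uniformly random directed graph on every set of $k$ potential edges.

\begin{theorem}{\bf $k$-Wise Independent Side Information}\label{thm:kwise}\\
For every $k\ge2$ and infinitely many $n$, there is a random directed graph $\G$ on $n$ vertices whose edges are $k$-wise independent, each with probability $1/2$, and whose every outcome satisfies
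\[
\beta_c(\G)\ge\frac{2-c}{10}\;n^{1/(k+1)}\qquad(1\le c<2).
\]
\end{theorem}

\section{Future Work}\label{sec:future}
The first question is whether the graphs of Theorem \ref{thm:main} have $\beta=n^{\Omega(1)}$ with unlimited storage. Our proof pays for one digest per receiver, and it gives nothing if the digest is the whole side information. We also do not know how strong the Shannon bound becomes when the digests are added to it as variables.

The second question is that of \cite{TSG}: the rate of a random graph with fully independent edges. Theorem \ref{thm:barrier} applies to that graph at edge probability $1/2$. A polynomial converse for it therefore cannot come from applying inequalities in boundedly many variables to the messages and the broadcast.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:converse}}
Fix a code with storage $c$. Take $u$ copies of each message, that is, an array
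\[
Y=(Y_{j,\ell})\in\W^{\V\times\{0,\dots,u-1\}}.
\]
Each point $\omega\in\Omega$ selects an input to the encoder and hence a broadcast:
\[
W^\omega=\big(Y_{j,\lambda_j(\omega)}\big)_{j\in\V},\qquad K^\omega=f(W^\omega).
\]
For $j\in N(i)$ the labelling $\lambda_j$ is constant on $B_i$. So all inputs $W^\omega$ with $\omega\in B_i$ agree on $N(i)$, and they give receiver $i$ the same digest $D_i$.

The broadcasts $(K^\omega)_{\omega\in\Omega}$ and the digests $(D_i)_{i\in\V}$ determine $Y$. Indeed, given $i$ and $\ell$, choose $\omega\in B_i$ with $\lambda_i(\omega)=\ell$. The $i$-th decoder, applied to $K^\omega$ and $D_i$, returns $W^\omega_i=Y_{i,\ell}$. Counting arrays gives
\[
|\W|^{un}\le|\mathcal K|^{|\Omega|}\,|\W|^{cn},
\]
which is the claimed bound.

Suppose instead that each decoder errs with probability at most $\delta\le1/2$ on uniform messages. Let $Y$ be uniform, so that each $W^\omega$ is uniform. By Fano's inequality, each $Y_{i,\ell}$ has entropy at most $\eta\log_2|\W|$ given the broadcasts and the digests. Here $\eta=\delta+H_2(\delta)$, and $H_2$ is the binary entropy. The rate is therefore at least $(u(1-\eta)-c)n/|\Omega|$, and $\eta\to0$ as $\delta\to0$. \hfill$\blacksquare$

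\subsection{Proof of Theorem \ref{thm:barrier}}
For $T\subseteq\V$ let $d(T)$ be the number of vertices $i$ with $T\subseteq F_i$. We use three properties of $d$.
\begin{itemize}
\item It is non-increasing and supermodular, because each indicator of $T\subseteq F_i$ is.
\item If $T\subseteq F_i$, then $d(T\cup\{i\})\le d(T)-1$, because $i\notin F_i$.
\item If $|T|\ge s$, then $d(T)<s$, because $\G$ is $s$-spread.
\end{itemize}
In each part we choose a set function $g$, and let $\rho$ and $h$ be the functions that Lemma \ref{lem:conv} builds from it.

\subsubsection{Proof of part (a)}
Let
\[
g(T)=\begin{cases}|T|&\text{if }|T|<s,\\ \min\{|T|,\;3s-d(T)\}&\text{if }|T|\ge s.\end{cases}
\]
Then $g(T)=|T|$ whenever $|T|\le2s$. The function $g$ is monotone and at most $3s$. If $T\subseteq F_i$, adding $i$ raises $g$ by at least one. This is clear for $|T|<s$, and for $|T|\ge s$ both terms of the minimum rise. By Lemma \ref{lem:conv}, it remains to show that $\rho$ is submodular.

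Let $U_1,U_2\subseteq\V$, and let $T_l\subseteq U_l$ attain the minimum that defines $\rho(U_l)$. If $g(T_l)=|T_l|$, the empty set attains it too. So we may assume that each $T_l$ is empty, or else has $|T_l|\ge s$ and $g(T_l)=3s-d(T_l)>2s$. Use $T_1\cup T_2$ to bound $\rho(U_1\cup U_2)$, and $T_1\cap T_2$ to bound $\rho(U_1\cap U_2)$. Since cardinality is modular, it suffices to prove
\[
g(T_1\cup T_2)+g(T_1\cap T_2)\le g(T_1)+g(T_2).
\]
This is trivial if one of the two sets is empty, so suppose that neither is. If $|T_1\cap T_2|\ge s$, it follows from the supermodularity of $d$. If $|T_1\cap T_2|<s$, the left side is below $4s$ and the right side is above $4s$.

\subsubsection{Proof of part (b)}
We use the convention $\binom xy=0$ for all integers $x<y$. Define
\[
\psi(T)=d(T)\,\mathbf 1[|T|\ge s]+2^ms\binom{s+m-1-|T|}{m},\qquad g(T)=\psi(\emptyset)-\psi(T).
\]
Then $g(\V)\le\psi(\emptyset)\le2^ms^{m+1}$.

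\emph{Step 1: differences of $\psi$.}
Let $1\le r\le m$, and let $v_1,\dots,v_r$ be distinct vertices outside $T$. We claim that
\begin{equation}\label{eq:diff}
\sum_{I\subseteq\{1,\dots,r\}}(-1)^{|I|}\,\psi\big(T\cup\{v_l:l\in I\}\big)\ge0 .
\end{equation}
By Pascal's identity, the binomial term of $\psi$ contributes
\[
2^ms\binom{s+m-1-|T|-r}{m-r}.
\]
If $|T|<s$, this is at least $2^ms$. The first term of $\psi$ takes values in $[0,s)$, so it contributes at least $-2^{r-1}s$, and the sum is at least $1$. If $|T|\ge s$, the binomial term contributes zero. The first term then contributes the number of $i$ with $T\subseteq F_i$ and $v_1,\dots,v_r\notin F_i$. This proves \eqref{eq:diff}.

The case $r=1$ also shows that $g(T\cup\{i\})\ge g(T)+1$ whenever $T\subseteq F_i$. By Lemma \ref{lem:conv}, $h$ is feasible and $h(\{K\})\le2^ms^{m+1}$. We now show that every vector \eqref{eq:vector} is the dimension vector of $k$ subspaces.

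\emph{Step 2: a partition with few parts.}
Fix $A_1,\dots,A_k$. For $I\subseteq\{1,\dots,k\}$ put $U_I=\V\setminus\bigcup_{l\in I}A_l$, and let $T_I\subseteq U_I$ attain the minimum that defines $\rho(U_I)$. The $k$ sets $A_l\cap\V$ and the $2^k$ sets $T_I$ partition $\V$ into parts $Q_1,\dots,Q_p$ with $p\le m$. Write $Q_L=\bigcup_{l\in L}Q_l$. For $J\subseteq\{1,\dots,p\}$ let
\[
w_J=\sum_{L\subseteq J}(-1)^{|L|}\,\psi\big(Q_{J^c}\cup Q_L\big).
\]
For nonempty $J$, this is a difference of order $|J|$ along the disjoint sets $Q_l$, $l\in J$. Adding the vertices of each set one at a time writes it as a sum of differences of the form \eqref{eq:diff}. So $w_J$ is a non-negative integer. M\"obius inversion gives $\psi(Q_L)=\sum_{J\subseteq L^c}w_J$, and hence
\begin{equation}\label{eq:cover}
g(Q_L)=\sum_{J:\,J\cap L\ne\emptyset}w_J .
\end{equation}

\emph{Step 3: a linear model.}
Form a matrix $M$ with columns indexed by $\V$. For each nonempty $J$ it has $w_J$ rows whose entries are independent indeterminates on $Q_J$ and zero elsewhere. For $T\subseteq\V$ let $T^+$ be the union of the parts that meet $T$. By \eqref{eq:cover}, exactly $g(T^+)$ rows have a nonzero entry in a column of $T$. By Lemma \ref{lem:rank}, the columns in $U_I$ have rank
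\[
\min_{T\subseteq U_I}\big(g(T^+)+|U_I\setminus T|\big).
\]
Since $U_I$ is a union of parts, we may replace $T$ by $T^+$. The minimum is thus taken over unions of parts. Each of these gives at least $\rho(U_I)$, and $T_I$ gives exactly $\rho(U_I)$. So the rank is $\rho(U_I)$.

Over any sufficiently large finite field $\mathbb F$, we can assign values to the indeterminates so that these $2^k$ ranks are preserved. In $\mathbb F^{\V}$, associate the $j$-th coordinate line with the vertex $j$, and the row space of $M$ with $K$. Associate with $A_l$ the sum of the subspaces of its elements. The sum of these subspaces over $l\in I$ has dimension $|\V\setminus U_I|+\rho(U_I)$ if $K\in\bigcup_{l\in I}A_l$, and dimension $|\V\setminus U_I|$ otherwise. These are exactly the entries of \eqref{eq:vector}.

The vector therefore satisfies every linear rank inequality, in every characteristic. A dimension vector over a finite field is a multiple of an entropy vector, so it also satisfies every information inequality. \hfill$\blacksquare$

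\subsection{Proof of Theorem \ref{thm:main}}
Let $\V=\mathbb Z_q^2$ and $\Omega=\{0,\dots,u-1\}\times\mathbb Z_q$. The block of the vertex $i=(a_i,e_i)$ is a segment of the line with intercept $a_i$ and slope $e_i$:
\[
B_i=\{(z,\,a_i+ze_i):0\le z<u\}.
\]
Since $q$ is prime and $u\le q$, two distinct blocks share at most one point.

For each vertex $j$ define $\pi_j:\Omega\to\mathbb Z_q$ by $\pi_j(z,x)=x-ze_j$. Its fibres are the blocks of slope $e_j$, and $B_j=\pi_j^{-1}(a_j)$. It is injective on every block of any other slope. Choose functions $\varphi_j:\mathbb Z_q\to\{0,\dots,u-1\}$ independently and uniformly at random, and set
\[
\lambda_j(z,x)=\begin{cases}z&\text{if }(z,x)\in B_j,\\ \varphi_j(\pi_j(z,x))&\text{otherwise.}\end{cases}
\]
Join distinct vertices $i$ and $j$ in both directions if $\lambda_j$ is constant on $B_i$ and $\lambda_i$ is constant on $B_j$. This defines $\G$.

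\subsubsection{Proof of part (a)}
The blocks and labellings form a block system of order $u$ with $|\Omega|=uq$. Theorem \ref{thm:converse} gives
\[
\beta_c(\G)\ge\frac{(u-c)q^2}{uq}=\Big(1-\frac cu\Big)q .
\]
If $i\ne j$ have the same slope, then $B_i$ is a fibre of $\pi_j$ other than $B_j$, so $\lambda_j$ is constant on it. The vertices of each slope therefore form a clique. Sending the sum of the messages in each of these $q$ cliques is a linear code of rate $q$.

\subsubsection{Proof of part (b)}
Put
\[
\theta=u^{1-u},\qquad t=\lceil24\,u^{2u+2}\ln n\rceil,\qquad s=ut^2\le625\,u^{4u+5}\ln^2n .
\]
Call $R\subseteq\V$ a \emph{sunflower} if some set $Q$ of at most one point lies in all the blocks $B_i$, $i\in R$, and the \emph{petals} $B_i\setminus Q$ are pairwise disjoint. Every subset of a sunflower is a sunflower.

Any $s$ vertices contain a sunflower of size $t$. Indeed, if some point lies in $t$ of their blocks, these blocks meet nowhere else. Otherwise each block meets fewer than $ut$ of the others, and we can greedily choose $t$ disjoint blocks.

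\begin{claim}\label{claim}
Let $R$ be a sunflower, and let $j$ be a vertex whose slope does not occur in $R$. There is a set $R_j\subseteq R$, depending only on $R$ and $j$, with $|R_j|\ge(|R|-u)/u^2$, such that the events ``$\lambda_j$ is constant on $B_i$'', $i\in R_j$, are independent and have probability $\theta$.
\end{claim}
\begin{proof}
Discard the petals that meet $B_j$; there are at most $u$ of them. Each fibre of $\pi_j$ has $u$ points, so the image of a petal under $\pi_j$ meets the images of at most $u(u-1)$ other petals. We can thus greedily keep at least $(|R|-u)/u^2$ petals with pairwise disjoint images. These images avoid $a_j$. They also avoid $\pi_j(Q)$, because $\pi_j$ is injective on each $B_i$ with $i\in R$. Hence the labels of all points in the kept petals are independent and uniform, and they are independent of the label on $Q$. Given that label, the events are independent and each has probability $u^{1-u}$. The same then holds unconditionally.
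\end{proof}

Fix disjoint sunflowers $R$ and $S$ of size $t$. We bound the probability that no edge joins them. If they share a slope, this probability is zero, so assume that they do not.

First expose the labellings $\lambda_j$ for $j\in S$. Let $Z$ count the pairs with $j\in S$ and $i\in R_j$ for which $\lambda_j$ is constant on $B_i$. By Claim \ref{claim}, $Z$ is binomial with mean at least
\[
\frac{\theta\,t(t-u)}{u^2}\ge\frac{\theta t^2}{2u^2}.
\]
The Chernoff bound gives
\[
\Pr\Big[Z\le\frac{\theta t^2}{4u^2}\Big]\le\exp\Big(-\frac{\theta t^2}{16u^2}\Big).
\]

Now fix an outcome with $Z>\theta t^2/(4u^2)$. For $i\in R$ let $S(i)$ be the set of $j\in S$ for which $\lambda_j$ is constant on $B_i$. Then $\sum_i|S(i)|\ge Z$. The labellings $\lambda_i$, $i\in R$, have not been exposed. Apply Claim \ref{claim} to each vertex $i\in R$ and the sunflower $S(i)$. Since $t\ge8u^3/\theta$, we obtain at least
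\[
\frac{Z-ut}{u^2}\ge\frac{\theta t^2}{8u^4}
\]
independent events of probability $\theta$. Each of them produces an edge between $R$ and $S$. They all fail with probability at most $\exp(-\theta^2t^2/(8u^4))$.

This second failure bound is the larger of the two, and $\theta^2/u^4=u^{-2u-2}$. So the probability that no edge joins $R$ and $S$ is at most
\[
2\exp\Big(-\frac{t^2}{8u^{2u+2}}\Big)\le2n^{-3t}.
\]
There are at most $n^{2t}$ pairs $(R,S)$. With probability at least $1-2n^{-t}>0$, every two disjoint sunflowers of size $t$ are therefore joined by an edge, and then $\G$ is $s$-spread. Part (a) holds for every outcome. The bounds on $b$ and $b_k$ follow from Theorem \ref{thm:barrier}. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:kwise}}
For every large $M$ there is an undirected graph on $M$ points with at least $M^{1+1/k}/10$ edges and no cycle of length at most $k+1$. This is the standard deletion argument. Keep each pair with probability $M^{1/k-1}/4$. The expected number of edges is $(1-o(1))M^{1+1/k}/8$, and the expected number of short cycles is at most $M^{1+1/k}/192$. Delete one edge from each short cycle.

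Let $\Omega$ be the set of points of such a graph, and let its edges be $B_1,\dots,B_n$. Independently for each $j$, choose $\lambda_j:\Omega\to\{0,1\}$ uniformly among the labellings that differ on the two ends of $B_j$. For $i\ne j$, let $(i,j)\in\E$ exactly when $\lambda_j$ is constant on $B_i$.

Potential edges $(i,j)$ with different $j$ depend on independent labellings. For a fixed $j$, any $k$ other blocks form a forest together with $B_j$. The differences of a uniform labelling across the edges of a forest are independent uniform bits. They remain so after we condition on the difference across $B_j$. The edges of $\G$ are therefore $k$-wise independent, each with probability $1/2$.

Every outcome has a block system of order $2$ on $\Omega$, and $M\le(10n)^{k/(k+1)}$. Theorem \ref{thm:converse} gives
\[
\beta_c(\G)\ge\frac{(2-c)n}{M}\ge\frac{2-c}{10}\;n^{1/(k+1)}.
\]
\hfill$\blacksquare$

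\appendices
\section{Auxiliary Lemmas}

\begin{lemma}\label{lem:conv}
Let $g$ be an integer-valued function on the subsets of $\V$. Suppose that $g(\emptyset)=0$, and that $g(T\cup\{i\})\ge g(T)+1$ whenever $T\subseteq F_i$. For $U,S\subseteq\V$ define
\[
\rho(U)=\min_{T\subseteq U}\big(g(T)+|U\setminus T|\big),\qquad
h(S)=|S|,\qquad h(S\cup\{K\})=|S|+\rho(\V\setminus S).
\]
Then $h$ is feasible and $h(\{K\})\le g(\V)$. If $g$ is monotone and $\rho$ is submodular, then $h$ is monotone and submodular.
\end{lemma}
\begin{proof}
Clearly $\rho(\emptyset)=0$, $\rho(\V)\le g(\V)$ and $\rho(U\cup\{v\})\le\rho(U)+1$. The decoding constraint at receiver $i$ says that $\rho(F_i\cup\{i\})=\rho(F_i)+1$. Let $T$ attain the minimum for $F_i\cup\{i\}$. If $i\notin T$, the minimum is
\[
g(T)+|F_i\setminus T|+1\ge\rho(F_i)+1 .
\]
If $i\in T$, then $g(T)\ge g(T\setminus\{i\})+1$, and the minimum is again at least $\rho(F_i)+1$. So $h$ is feasible.

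If $g$ is monotone, then so is $\rho$: remove $v$ from a minimizer for $U\cup\{v\}$. If $\rho$ is also submodular, then $S\mapsto h(S)$ and $S\mapsto h(S\cup\{K\})$ are both monotone and submodular. Their difference $\rho(\V\setminus S)$ is non-negative and non-increasing in $S$. Together these facts say that $h$ is monotone and submodular.
\end{proof}

\begin{lemma}[K\H{o}nig, Edmonds \cite{Edmonds}]\label{lem:rank}
Suppose that the nonzero entries of a matrix are independent indeterminates over a field. For a set $T$ of columns, let $\nu(T)$ be the number of rows with a nonzero entry in $T$. Then a set $U$ of columns has rank
\[
\min_{T\subseteq U}\big(\nu(T)+|U\setminus T|\big).
\]
\end{lemma}

\end{document}
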